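\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Splitting fields of iterated affine polynomials]{The splitting fields of iterated affine polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^m$ and let $s_F(n)$ be the degree over $\F_q$ of the splitting field of the $n$-th iterate of $F\in\F_q[X]$. If $A$ is additive and not a monomial, Odoni showed that the limit points of $s_A(n)/n$ fill an interval $[c_A,pc_A]$. Under a non-nilpotency hypothesis, Reis computed $c_A$ and obtained a formula $s_A(n)=\alpha p^{\lceil\log_p\beta n\rceil}$. We compute $c_A$ for every $A$ and describe $s_{A+b}$ for every $b\in\F_q$: its jumps form a geometric progression up to an eventually periodic error lying in $[0,m]$, and this bound is optimal for every $q$. We also prove a converse, which characterizes the pairs of functions $(s_A,s_{A+b})$ that occur in characteristic $p$. For a given $q$, we show that a formula of Reis's type eventually holds for all $A$ if and only if $q$ is prime, and that the constants $c_A\ge1$ are exactly the rational numbers $\ge 1$ with denominator at most $m$.
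\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^m$ with $p$ prime. For a nonconstant $F\in\F_q[X]$, write $F^{(n)}$ for its $n$-th iterate and $s_F(n)$ for the degree over $\F_q$ of the splitting field of $F^{(n)}(X)$. This is one of several functions that measure how iterates factor over a finite field; see~\cite{GOS,R21} for others. It may grow exponentially, as it does when $\deg F\ge 2$ and all the iterates are irreducible. At the other extreme are the {\em additive} polynomials $A(X)=\sum_k a_kX^{p^k}$ and the {\em affine} polynomials $A(X)+b$. We call $A$ {\em nonmonomial} if at least two of the $a_k$ are nonzero.

For nonmonomial additive $A$, Odoni~\cite[Theorem 2]{odoni} proved that $s_A(n)/n$ is bounded and that its limit points form an interval $[c_A,pc_A]$ with $c_A>0$. Reis~\cite[Theorem 1.2]{R25} refined this in three ways. First, $s_A(pn)/s_A(n)\in\{1,p\}$. Second, $s_{A+b}(n)/s_A(n)\in\{1,p\}$, so the limit points of $s_{A+b}(n)/n$ lie somewhere in $[c_A,p^2c_A]$. Third, if $s_0$ is the last index with $s_A(s_0)=s_A(1)$, then $c_A\le s_A(1)/s_0$, with equality exactly when an auxiliary linear map is not nilpotent. In that case there are $\alpha,\beta>0$ such that
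\begin{equation}\label{eq:closed}
s_A(n)=\alpha p^{\lceil\log_p\beta n\rceil}\quad\text{for all large }n.
\end{equation}
A formula of this type is also known when $A$ only involves the monomials $X^{q^k}$: see~\cite[Theorem 4.1]{R25} and~\cite[Corollary 9.14]{WZ}. These results leave open the value of $c_A$ in general, the limit points in the affine case, and whether Eq.~\eqref{eq:closed} always holds.

In this paper we settle these three questions and we determine which functions arise as $s_A$ and $s_{A+b}$. We need two invariants, which are read off from the coefficients of $A$. Below, $\nu_\zeta(f)$ is the order of vanishing of $f(Z)$ at $\zeta$, with $\nu_\zeta(0)=\infty$.

\begin{definition}\label{def:inv}
Let $A=\sum_ka_kX^{p^k}\in\F_q[X]$ be nonzero, and put $a_k=0$ for $k<0$. Set
$$M_A=\Big(\sum_{l\ge0}a_{j-i+lm}^{p^i}Z^l\Big)_{0\le i,j<m},\qquad \chi_A=\det(TI-M_A)=\sum_{j=0}^mf_j(Z)T^j.$$
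If $A$ is nonmonomial, we will see that the set $\Sigma$ of roots of $f_0$ in $\overline{\F}_q^{\,*}$ is finite and nonempty. Let $E_A$ be the least common multiple of the multiplicative orders of the elements of $\Sigma$, and let
$$\mu_A=\max_{\zeta\in\Sigma}\ \max_{1\le j\le m}\frac{\nu_\zeta(f_0)-\nu_\zeta(f_j)}{j}.$$
For $B=A+b$ with $b\in\F_q$ and for $i\ge0$, the $i$-th {\em threshold} of $B$ is
$$t_i(B)=\#\{n\ge1\,:\,s_B(n)\le E_Ap^i\}.$$
\end{definition}

Our first theorem requires no further hypothesis on $A$, and it allows $b=0$.

\begin{theorem}\label{thm:main}
Let $q=p^m$, let $A\in\F_q[X]$ be a nonmonomial additive polynomial with $p^d$ distinct roots, and let $B=A+b$ with $b\in\F_q$. Write $E=E_A$ and $\mu=\mu_A$.
\begin{enumerate}[(i)]
\item For every $n\ge1$ we have $s_B(n)=Ep^i$, where $i\ge0$ is the least integer with $n\le t_i(B)$. Moreover, for every $i\ge0$,
$$t_i(B)=\frac{p^i}{\mu}-\eps_i(B)\quad\text{with}\quad 0\le\eps_i(B)\le m.$$
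\item The sequence $\eps_i(B)$ is eventually periodic. More precisely, for $P=\mathrm{lcm}(1,\ldots,d)$ we have $\eps_{i+P}(B)=\eps_i(B)$ whenever $p^i\ge d(dm+1)$.
\item We have $c_A=E\mu$, a rational number with denominator at most $m$. The set of limit points of $s_B(n)/n$ is exactly $[c_A,pc_A]$, and
\begin{equation}\label{eq:bounds}c_An\le s_B(n)\le pc_A(n+m-1),\qquad n\ge1.\end{equation}
\item We have $s_B(n)=s_A(n)=Ep^{\lceil\log_p\mu n\rceil}$ for every $n\ge 1$ outside the intervals $(p^i/\mu-m,\,p^i/\mu]$, $i\ge0$.
\item The function $s_B$ satisfies a formula as in Eq.~\eqref{eq:closed}, with real $\alpha,\beta>0$, if and only if $\eps_i(B)<1$ for all large $i$.
\end{enumerate}
\end{theorem}

The error $\eps_i$ already matters in degree $8$.

\begin{example}\label{ex:4}
Let $\F_4=\F_2(\omega)$ and $A(X)=X^8+\omega^2X^4+\omega X$. Then
$$M_A=\begin{pmatrix}\omega+\omega^2Z&Z\\ Z^2&\omega^2+\omega Z\end{pmatrix},\qquad\chi_A=T^2+(Z+1)T+(Z+1)^3.$$
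Hence $E_A=1$ and $c_A=\mu_A=2$, while $s_A(1)/s_0=4$. In Subsection~\ref{sub:comments} we check that $s_A(n)=2^{\lceil\log_2(2n+1)\rceil}$ for all $n\ge1$. Thus $\eps_i(A)=1$ for $i\ge1$, and Eq.~\eqref{eq:closed} fails for every choice of $\alpha$ and $\beta$.
\end{example}

By item (i), knowing $s_B$ is the same as knowing $E_A$ and the thresholds of $B$. The next theorem is therefore a complete list of the pairs $(s_A,s_{A+b})$ in characteristic $p$.

\begin{theorem}\label{thm:class}
Let $E\ge1$ be an integer prime to $p$. Let $\{t_i\}_{i\ge0}$ and $\{t_i'\}_{i\ge0}$ be sequences of nonnegative integers, the first not identically zero, and set
$$\delta_i=t_{i+1}-pt_i,\qquad\eta_i=t_i-t_i'.$$
The following are equivalent:
\begin{enumerate}[(a)]
\item for some power $q$ of $p$, there are a nonmonomial additive $A\in\F_q[X]$ and $b\in\F_q$ with $E_A=E$, $t_i(A)=t_i$ and $t_i(A+b)=t_i'$ for all $i\ge0$;
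\item such $A$ and $b$ exist for every sufficiently large power $q$ of $p$;
\item the sequences $\{\delta_i\}$ and $\{\eta_i\}$ are nonnegative and eventually periodic, and $\eta_{i+1}\le\eta_i+\delta_i$ for all $i\ge0$.
\end{enumerate}
In particular, $\{t_i\}$ is the sequence of thresholds of an additive polynomial if and only if $t_{i+1}-pt_i$ is nonnegative and eventually periodic.
\end{theorem}

Theorem~\ref{thm:main} is also sharp over each individual field.

\begin{theorem}\label{thm:fixed}
Fix $q=p^m$ and let $A$ range over the nonmonomial additive polynomials in $\F_q[X]$.
\begin{enumerate}[(i)]
\item We have $\sup_A\limsup_{i\to\infty}\eps_i(A)=m$. The term $m-1$ in Ineq.~\eqref{eq:bounds} cannot be replaced by a smaller real number, even for $b=0$ and large $n$.
\item Every $A$ satisfies a formula as in Eq.~\eqref{eq:closed} if and only if $q=p$.
\item A real number $c\ge1$ equals $c_A$ for some $A$ if and only if it is rational with denominator at most $m$.
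\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:small}
We do not list the constants $c_A<1$ that occur over a fixed field, and item (iii) is false in that range. Indeed, for $q=2^m$ with $m\ge3$, we prove that $\frac1{m-1}$ occurs if and only if $T^m+T^{m-1}+1$ is irreducible over $\F_2$. For instance, $\frac14$ does not occur over $\F_{32}$.
\end{remark}

As an application, consider the average degree $\rho_B(n)$ of the distinct irreducible factors of $B^{(n)}(X)$ over $\F_q$. Reis~\cite{R25} showed that $\rho_B(n)/n$ stays between two positive constants. We find its exact range of oscillation.

\begin{theorem}\label{thm:average}
For $A$ and $B$ as in Theorem~\ref{thm:main}, the set of limit points of $\rho_B(n)/n$ is $[c_A,pc_A]$.
\end{theorem}

The proofs compare two matrices. One is $M_A$, which represents $A$ over a polynomial ring in the Frobenius. It comes from viewing additive polynomials as an order in a division algebra, as Odoni did in~\cite{odoni}. The other represents the Frobenius over a power series ring in $A$. It is the usual action on the Tate module of a Drinfeld module~\cite{Pap}, with one extra row and column to account for $b$. Ferraguti and Lido~\cite{FL} use a similar affine action to study Galois groups of iterated affine polynomials. For powers of integer matrices, an eventual periodicity akin to item (ii) of Theorem~\ref{thm:main} was obtained by Noferini~\cite{Nof}; we do not use it. Theorem~\ref{thm:class} combines an explicit construction with Breuer's theorem~\cite{Br} on generic Drinfeld modules.

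Section 2 collects the tools. Theorems~\ref{thm:main} and~\ref{thm:class} are proved in Sections 3 and 4, and the remaining results in Section 5.

\section{Preparation}

Let $R$ be the ring of additive polynomials over $\F_q$ under sum and composition. Products and powers of elements of $R$ are taken in this ring, so $A^n=A^{(n)}$. The ring $R$ has no zero divisors and acts on $\overline{\F}_q$, where all kernels are taken. Put $\tau=X^p$ and $Z=\tau^m=X^q$. The subring $\F_p[Z]$ is central. The following facts go back to Ore~\cite{Ore}.

\begin{lemma}\label{lem:ore}
Every left ideal of $R$ is principal, and every finite subgroup of $\overline{\F}_q$ stable under $Z$ is the kernel of a separable element of $R$. If $C,L\in R$ and $L\ne0$, then $C$ vanishes on $\ker L$ if and only if $Z^rC\in RL$ for some $r\ge0$. When $L$ is separable we may take $r=0$.
\end{lemma}

The ring $R$ is a free left $\F_q[Z]$-module with basis $1,\tau,\ldots,\tau^{m-1}$, and row $i$ of $M_A$ lists the coordinates of $\tau^iA$. Thus $M_A$ is the matrix of $C\mapsto CA$. It follows that $A\mapsto M_A$ is a homomorphism of $\F_p[Z]$-algebras, and that $\det M_A\ne0$ for $A\ne0$. If $A'$ is obtained by raising the coefficients of $A$ to the $p$-th power, then $\tau A=A'\tau$. Hence $M_A$ and $M_{A'}$ are similar, and so $\chi_A\in\F_p[Z][T]$.

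We now introduce the second matrix. Let $\OO=\F_p[[T]]$, with valuation $v$ normalized by $v(T)=1$. Let $A$, $B$ and $d$ be as in Theorem~\ref{thm:main}, so that $d\ge1$. The group $V_n=\ker A^n$ is an $\OO/T^n$-module, with $T$ acting as $A$. Choose an $\F_p$-basis $x_{1,1},\ldots,x_{1,d}$ of $V_1$, set $y_0=0$, and choose successively elements of $\overline{\F}_q$ with
$$A(x_{n+1,j})=x_{n,j},\qquad B(y_{n+1})=y_n.$$
The $x_{k,j}$ with $k\le n$ form an $\F_p$-basis of $V_n$, so $x_{n,1},\ldots,x_{n,d}$ is an $\OO/T^n$-basis. The set of roots of $B^{(n)}$ is $y_n+V_n$. In this way both $V_n$ and $y_n+V_n$ are identified with $(\OO/T^n)^d$.

\begin{lemma}\label{lem:tate}
There are $\Phi\in\GL_d(\OO)$ and $u\in\OO^d$ such that, for all $n\ge1$, the map $Z$ acts on $V_n$ as $x\mapsto\Phi x$ and on $y_n+V_n$ as $x\mapsto\Phi x+u$. In particular, $s_A(n)$ and $s_B(n)$ are the orders modulo $T^n$ of $\Phi$ and of
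$$\Psi=\begin{pmatrix}\Phi&u\\0&1\end{pmatrix},$$
respectively.
\end{lemma}
\begin{proof}
As $Z$ commutes with $A$ and $B$, it is an $\OO$-linear automorphism of $V_n$ and it permutes $y_n+V_n$. We have $Z(y_n+x)=y_n+Z(x)+(y_n^q-y_n)$, where $y_n^q-y_n\in V_n$. This defines $\Phi$ and $u$ modulo $T^n$. In our coordinates, the maps $A$ and $B$ from level $n+1$ to level $n$ are reduction modulo $T^n$, so these definitions are compatible. Finally, the degree of a splitting field over $\F_q$ is the order of $Z$ as a permutation of the roots.
\end{proof}

The valuation of a matrix is the least valuation of its entries.

\begin{lemma}\label{lem:mat}
Let $U$ be a non-nilpotent $r\times r$ matrix over a field that is complete for a discrete valuation $v$. Let $\lambda$ be the least valuation of an eigenvalue of $U$, and set $h(k)=\lambda k-v(U^k)$.
\begin{enumerate}[(a)]
\item We have $h(k)\le\max_{1\le j\le r}h(k-j)$ for $k\ge r$, and for all $k\in\mathbb Z$ if $U$ is invertible. On $k\ge0$, the function $h$ is nonnegative and bounded.
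\item There is $N$ such that $v(U'-U)\ge N$ implies $v(U'^k)=v(U^k)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Cayley--Hamilton theorem gives $U^k=\sum_{j=1}^rc_jU^{k-j}$ with $v(c_j)\ge j\lambda$. This proves the inequality, and hence that $h$ is bounded above on $k\ge 0$. The matrix $U^k$ has an eigenvalue of valuation $\lambda k$, so $h(k)\ge0$.

For (b), let $h(k)\le C$ for all $k\ge0$, and let $U'=U+\Delta$ with $v(\Delta)>\lambda+2C$. Then $U'^k-U^k$ is a sum of words $U^{k_0}\Delta U^{k_1}\cdots\Delta U^{k_j}$ with $j\ge1$ and $k_0+\cdots+k_j=k-j$. Each word has valuation at least
$$\lambda(k-j)-(j+1)C+jv(\Delta)>\lambda k\ge v(U^k).$$
Hence $v(U'^k)=v(U^k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the notation of Definition~\ref{def:inv} and begin with an exact formula in the additive case.

\begin{proposition}\label{prop:e}
The set $\Sigma$ is nonempty. For $n\ge1$, set
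$$e(n)=\max_{\zeta\in\Sigma}\big(-\nu_\zeta(M_A^{-n})\big).$$
Then $(Z^E-1)^k$ vanishes on $V_n$ if and only if $k\ge e(n)$. Moreover,
$$s_A(n)=Ep^{\lceil\log_pe(n)\rceil}\qquad\text{and}\qquad\mu n\le e(n)\le\mu(n+m-1).$$
\end{proposition}
\begin{proof}
Let $f\in\F_p[Z]$. By Lemma~\ref{lem:ore}, $f$ vanishes on $V_n$ if and only if $Z^rf=CA^n$ for some $r\ge0$ and $C\in R$. If so, $Z^rfM_A^{-n}=M_C$ has polynomial entries. Conversely, if $Z^rfM_A^{-n}$ has polynomial entries, its top row lists the coordinates of an element $C$ with $CA^n=Z^rf$. The nonzero poles of $M_A^{-n}$ lie in $\Sigma$. Therefore, with $e_\zeta(n)=-\nu_\zeta(M_A^{-n})$,
\begin{equation}\label{eq:kill}
f\text{ vanishes on }V_n\iff\nu_\zeta(f)\ge e_\zeta(n)\text{ for every }\zeta\in\Sigma.
\end{equation}
Since $V_n\ne0$, the choice $f=1$ shows that $\Sigma\ne\emptyset$.

Fix $\zeta\in\Sigma$ and work over $\overline{\F}_q((Z-\zeta))$. By the Newton polygon of $\chi_A$, the largest valuation of an eigenvalue of $M_A$ is
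$$\mu_\zeta=\max_{1\le j\le m}\frac{\nu_\zeta(f_0)-\nu_\zeta(f_j)}j\ge\frac1m.$$
Apply Lemma~\ref{lem:mat}(a) to $M_A^{-1}$, so that $h(k)=-\mu_\zeta k-\nu_\zeta(M_A^{-k})$. For the $m$ values $1-m\le k\le0$, the matrix $M_A^{-k}$ has polynomial entries, and so $h(k)\le(m-1)\mu_\zeta$. By induction this bound holds for all $k\ge1$. Thus
$$0<\mu_\zeta n\le e_\zeta(n)\le\mu_\zeta(n+m-1),$$
and taking the maximum over $\zeta$ gives the bounds on $e(n)$.

If $p\nmid s$, then $\nu_\zeta((Z^s-1)^k)$ equals $k$ when $\zeta^s=1$ and equals $0$ otherwise. Since $Z^{sp^i}-1=(Z^s-1)^{p^i}$, the remaining assertions follow from~\eqref{eq:kill}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\Phi$ and $\Psi$ from Lemma~\ref{lem:tate}, and set $U=\Phi^E-I$ and $\widetilde U=\Psi^E-I$. For some $u'\in\OO^d$ and all $k\ge1$, we have
\begin{equation}\label{eq:block}
\widetilde U^k=\begin{pmatrix}U^k&U^{k-1}u'\\0&0\end{pmatrix}.
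\end{equation}

\begin{enumerate}[(i)]
\item Fix $k\ge0$. By Proposition~\ref{prop:e}, for $n\ge1$ we have $v(U^k)\ge n$ if and only if $e(n)\le k$. As $e(n)\ge\mu n$, this gives $v(U^k)\le k/\mu$. For $n=v(U^k)+1$ it gives $k+1\le e(n)\le\mu(v(U^k)+m)$. Hence
$$\frac{k+1}\mu-m\le v(U^k)\le\frac k\mu.$$
By Eq.~\eqref{eq:block}, $v(U^{k-1})\le v(\widetilde U^k)\le v(U^k)$ for $k\ge1$. So
\begin{equation}\label{eq:w}
\frac k\mu-m\le v(\widetilde U^k)\le\frac k\mu,\qquad k\ge0.
\end{equation}
The order $s_B(n)$ of $\Psi$ modulo $T^n$ is a multiple of $s_A(n)$, hence of $E$. Since $\Psi^{Ep^i}-I=\widetilde U^{p^i}$, it divides $Ep^i$ if and only if $v(\widetilde U^{p^i})\ge n$, which holds for large $i$. Thus $s_B(n)=Ep^i$ for the least such $i$. The same reasoning applies to $\Phi$, and we obtain
\begin{equation}\label{eq:t}
t_i(B)=v(\widetilde U^{p^i}),\qquad t_i(A)=v(U^{p^i}).
\end{equation}
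The bounds on $\eps_i(B)$ now follow from Ineq.~\eqref{eq:w}.

\item Write $\mu=a/r$ in lowest terms. By Lemma~\ref{lem:mat}(a) and the bounds on $v(U^k)$, the least valuation of an eigenvalue of $U$ is $r/a$. Such an eigenvalue has degree at most $d$ over $\F_p((T))$, so $a\le d$. Set
$$\varpi=T^{1/a},\qquad\OO'=\F_p[[\varpi]],\qquad W=\varpi^{-r}\widetilde U.$$
Then $\eps_i(B)=-v(W^{p^i})$. By Ineq.~\eqref{eq:w}, every element of the ring $\OO'[W]$ has valuation at least $-m$.

The eigenvalues of $W$ are integral, one of them is $0$, and one of them is a unit. So the characteristic polynomial of $W$ lies in $\OO'[Y]$, and its reduction in $\F_p[Y]$, of degree $d+1$, has both a zero and a nonzero root. Each irreducible factor of this reduction has degree and multiplicity at most $d$. Hence the reduction divides $(Y^{p^P}-Y)^d$, and $(W^{p^P}-W)^d\in\varpi\OO'[W]$. If $p^i\ge d(dm+1)$, we obtain
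$$W^{p^{i+P}}-W^{p^i}=(W^{p^P}-W)^{p^i}\in\varpi^{dm+1}\OO'[W].$$
This matrix has valuation at least $(dm+1)/a-m>0$, whereas $v(W^{p^i})\le0$. Therefore $v(W^{p^{i+P}})=v(W^{p^i})$.

\item Let $s_B(n)=Ep^i$. Then $n\le t_i(B)\le p^i/\mu$, so $s_B(n)\ge E\mu n$. If $i\ge1$, then $n\ge t_{i-1}(B)+1\ge p^{i-1}/\mu-m+1$, so $s_B(n)\le pE\mu(n+m-1)$. This also holds for $i=0$, because $\mu m\ge1$. In particular, all limit points of $s_B(n)/n$ lie in $[E\mu,pE\mu]$.

For $\theta\in(1,p)$, let $n_i=\lfloor p^i/(\theta\mu)\rfloor$. For large $i$ we have $t_{i-1}(B)<n_i\le t_i(B)$, so $s_B(n_i)/n_i\to\theta E\mu$. The set of limit points is closed, hence it equals $[E\mu,pE\mu]$. The case $b=0$ gives $c_A=E\mu$. The denominator of $\mu$ is at most $m$ by definition.

\item Let $n$ lie outside these intervals. As $1/\mu-m\le0$, we have $n>1/\mu$, so $i=\lceil\log_p\mu n\rceil\ge1$. Then
$$t_{i-1}(B)\le p^{i-1}/\mu<n\le p^i/\mu-m\le t_i(B).$$
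Hence $s_B(n)=Ep^i$, whatever the value of $b$.

\item If $\eps_i(B)<1$ for large $i$, then $t_i(B)=\lfloor p^i/\mu\rfloor$ for large $i$, and so $s_B(n)=Ep^{\lceil\log_p\mu n\rceil}$ for large $n$. Conversely, let $s_B(n)=\alpha p^{\lceil\log_p\beta n\rceil}$ for large $n$. Then $\alpha/E$ is an integral power of $p$, which we may absorb into $\beta$ so that $\alpha=E$. Now $t_i(B)=\lfloor p^i/\beta\rfloor$ for large $i$. By item (i), $\beta=\mu$, and so $\eps_i(B)<1$ for large $i$. \qed
\end{enumerate}

\subsection{Comments on Theorem~\ref{thm:main}}\label{sub:comments}
If $s_A(1)=Ep^{j}$, then $s_0=t_j(A)$. So the equality $c_A=s_A(1)/s_0$ studied in~\cite{R25} says that $\eps_j(A)=0$. By Eq.~\eqref{eq:t} we have $0\le\eps_{i+1}(A)\le p\,\eps_i(A)$. Thus the non-nilpotent case of~\cite{R25} is the one in which the error vanishes from the first nonzero threshold on.

In Example~\ref{ex:4}, write $M=M_A$ and $z=Z+1$. We have $\nu_1(M)=0$ and $M^n=zM^{n-1}+z^3M^{n-2}$, so $\nu_1(M^n)=n-1$ for $n\ge1$ by induction. A $2\times2$ matrix has the same valuation as its adjugate, and $\det M^n=z^{3n}$. Hence $e(n)=3n-(n-1)=2n+1$, and Proposition~\ref{prop:e} gives the stated formula.

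\section{Proof of Theorem~\ref{thm:class}}

We first show that $\Psi$ can be prescribed to any finite precision. We use two known results.

The first is a case of Breuer's theorem~\cite[Theorem 6]{Br}. For indeterminates $a_0,\ldots,a_{d-1}$, the $N$-th iterate of
\begin{equation}\label{eq:generic}a_0X+a_1X^p+\cdots+a_{d-1}X^{p^{d-1}}+X^{p^d}\end{equation}
has Galois group $\GL_d(\OO/T^N)$ over $\overline{\F}_p(a_0,\ldots,a_{d-1})$.

The second is the Chebotarev theorem for varieties over finite fields; see~\cite{Lang56} or~\cite[Section 9.7]{KS}. Let $\mathcal Y\to\mathcal S$ be a finite \'etale Galois cover, with group $G$, of smooth geometrically connected varieties of positive dimension over $\F_p$. Then, for every sufficiently large power $q$ of $p$, each conjugacy class of $G$ is the Frobenius class of a point of $\mathcal S(\F_q)$.

\begin{proposition}\label{prop:approx}
Let $d,N\ge1$, $\Phi_0\in\GL_d(\OO)$ and $u_0\in\OO^d$. For every sufficiently large power $q$ of $p$, there are a separable additive $A\in\F_q[X]$ of degree $p^d$ and $b\in\F_q$ such that, for suitable choices of the $x_{n,j}$ and $y_n$, we have $\Phi\equiv\Phi_0$ and $u\equiv u_0\pmod{T^N}$ in Lemma~\ref{lem:tate}.
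\end{proposition}
\begin{proof}
Let $\mathcal S\subset\mathbb A^d$ be the variety of the polynomials~\eqref{eq:generic} with $a_0\ne0$. These polynomials are separable, so the $\OO/T^N$-bases of $V_N$ form a finite \'etale $\GL_d(\OO/T^N)$-torsor over $\mathcal S$. It is geometrically connected by Breuer's theorem. Hence, for large $q$, there are $A\in\mathcal S(\F_q)$ and a basis $x_{N,1},\ldots,x_{N,d}$ of $V_N$ in which $Z$ has matrix $\Phi_0\bmod T^N$.

Let $x\in V_N$ have coordinates $u_0\bmod T^N$, and choose $y\in\overline{\F}_q$ with $y^q-y=x$. The element $\gamma=-A^{(N)}(y)$ satisfies $\gamma^q-\gamma=-A^{(N)}(x)=0$, so $\gamma\in\F_q$. Take $b=\gamma-A(\gamma)$. Then $B(X+\gamma)=A(X)+\gamma$, so $y_N=y+\gamma$ is a root of $B^{(N)}$, and $y_N^q-y_N=x$. It remains to complete the $x_{N,j}$ and $y_N$ to sequences by taking images and preimages.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
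Clearly (b) implies (a). Assume (a). By Eqs.~\eqref{eq:block} and~\eqref{eq:t}, $\delta_i\ge0$ and $\eta_i\ge0$. Both sequences are eventually periodic by Theorem~\ref{thm:main}, since
$$\delta_i=p\,\eps_i(A)-\eps_{i+1}(A),\qquad\eta_i=\eps_i(A+b)-\eps_i(A).$$
The top block row of $\widetilde U^{p^{i+1}}$ is $(U^{p^i})^{p-1}$ times that of $\widetilde U^{p^i}$. Hence $t_{i+1}'\ge(p-1)t_i+t_i'$, that is, $\eta_{i+1}\le\eta_i+\delta_i$. This proves (c).

Now assume (c). To prove (b), we construct matrices with the required thresholds and then approximate them.

\medskip
\noindent{\em Step 1: an algebra encoding $\{\delta_i\}$.} Choose $0\le i_0<\ell$ such that $\{\delta_i\}$ and $\{\eta_i\}$ both have period $\ell-i_0$ from the index $i_0$ on. Take variables $Y_0,\ldots,Y_{\ell-1}$, and define $Y_i$ for all $i\ge 0$ by the rule $Y_{i+\ell-i_0}=Y_i$ for $i\ge i_0$. Set
$$\Lambda=\OO[Y_0,\ldots,Y_{\ell-1}]\big/\big(Y_i^p-T^{\delta_i}Y_{i+1}\,:\,0\le i<\ell\big).$$
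By periodicity, $Y_i^p=T^{\delta_i}Y_{i+1}$ in $\Lambda$ for every $i\ge0$.

Call a monomial in $Y_0,\ldots,Y_{\ell-1}$ {\em reduced} if all its exponents are less than $p$. Replacing $Y_i^p$ by $T^{\delta_i}Y_{i+1}$ lowers the total degree, so the $p^\ell$ reduced monomials span $\Lambda$. After inverting $T$, the relations eliminate $Y_1,\ldots,Y_{\ell-1}$ and leave one equation of degree $p^\ell$ in $Y_0$. Thus $\Lambda[1/T]$ has dimension $p^\ell$ over $\F_p((T))$, and the reduced monomials are an $\OO$-basis of $\Lambda$. For $\xi=T^{t_0}Y_0$, induction gives
\begin{equation}\label{eq:xi}\xi^{p^i}=T^{t_i}Y_i,\qquad i\ge0.\end{equation}
Since $t_{i+1}\ge pt_i$ and some $t_i$ is positive, we have $t_i\to\infty$. So the powers of $\xi$ tend to $0$.

\medskip
\noindent{\em Step 2: an ideal encoding $\{\eta_i\}$.} Let $J$ be the ideal of $\Lambda$ generated by the elements $T^{\eta_i}Y_i$. It contains $\xi$, because $\eta_0\le t_0$. For a monomial $\mathfrak m\ne1$, let $\eta(\mathfrak m)$ be the least $\eta_i$ among the variables $Y_i$ that occur in $\mathfrak m$. Then $J$ is spanned over $\OO$ by the terms $T^k\mathfrak m$ with $\mathfrak m\ne1$ and $k\ge\eta(\mathfrak m)$. Replacing $Y_i^p$ by $T^{\delta_i}Y_{i+1}$ preserves this condition, since $\eta_{i+1}\le\eta_i+\delta_i$. Hence the terms $T^{\eta(\mathfrak m)}\mathfrak m$ with $\mathfrak m\ne1$ reduced are an $\OO$-basis of $J$. In particular, each $T^{\eta_i}Y_i$ belongs to this basis, and $J\oplus\OO\cdot1$ is a subring of $\Lambda$ containing $\xi$.

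\medskip
\noindent{\em Step 3: the matrices.} Let $\zeta\in\overline{\F}_p$ have multiplicative order $E$, and set $\Lambda'=\F_p(\zeta)\otimes_{\F_p}\Lambda$. Let $\Psi_0$ be the automorphism of the free $\OO$-module
$$\Lambda'\oplus(J\oplus\OO\cdot1)$$
that multiplies the first summand by $\zeta(1+\xi)$ and the second by $1+\xi$. It has the shape $\left(\begin{smallmatrix}\Phi_0&u_0\\0&1\end{smallmatrix}\right)$, where $\Phi_0$ is its restriction to $\Lambda'\oplus J$ and $u_0=(0,\xi)$.

We have $(1+\xi)^E-1=\xi(E+\xi g(\xi))$ for a polynomial $g$, and $E+\xi g(\xi)$ is a unit of $\OO[\xi]$. By Eq.~\eqref{eq:xi}, both $(\Phi_0^E-I)^{p^i}$ and $(\Psi_0^E-I)^{p^i}$ are therefore multiplication by $T^{t_i}Y_i$, up to an automorphism. This multiplication has valuation exactly $t_i$ on $\Lambda'$, as $Y_i$ is a reduced monomial. It has valuation at least $t_i$ on the ideal $J$. It sends the last basis vector $1$ to $T^{t_i'}\cdot T^{\eta_i}Y_i$, which has valuation $t_i'\le t_i$ with respect to the basis of $J$. Consequently,
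\begin{equation}\label{eq:target}v\big((\Phi_0^E-I)^{p^i}\big)=t_i,\qquad v\big((\Psi_0^E-I)^{p^i}\big)=t_i',\qquad i\ge0.\end{equation}

\medskip
\noindent{\em Step 4: approximation.} By Lemma~\ref{lem:mat}(b), there is $N\ge1$ such that Eq.~\eqref{eq:target} remains true for all $\Phi\equiv\Phi_0$ and $\Psi\equiv\Psi_0\pmod{T^N}$. For large $q$, take $A$ and $b$ from Proposition~\ref{prop:approx}. Modulo $T$, the matrix $\Phi$ has $\zeta$ as an eigenvalue, and $\Phi^{Ep^i}\equiv I$ for large $i$. So $s_A(1)$ is $E$ times a power of $p$, which means that $E_A=E$. Eq.~\eqref{eq:t} now gives $t_i(A)=t_i$ and $t_i(A+b)=t_i'$. This proves (b). The last statement of the theorem is the case $t_i'=t_i$. \qed

\section{Miscellaneous results}

Throughout this section $q=p^m$ is fixed and $z=Z-1$.

\subsection{Extremal additive polynomials}
The following polynomials attain the upper bound for $e(n)$ in Proposition~\ref{prop:e} whenever $n\equiv1\pmod m$.

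\begin{proposition}\label{prop:extremal}
For every integer $a\ge1$, there is a nonmonomial additive $A\in\F_q[X]$ such that
$$s_A(n)=p^{\lceil\log_p(am\lceil n/m\rceil)\rceil},\qquad n\ge1.$$
\end{proposition}
\begin{proof}
Let $N\ge am$ be a power of $p$. By the normal basis theorem, $\F_{q^N}$ is isomorphic to $\F_p[\tau]/(\tau^{mN}-1)=\F_p[\tau]/(z^N)$ as an $\F_p[\tau]$-module. So it contains an element $y$ whose annihilator is $(z^{am})$. The elements $y,\tau y,\ldots,\tau^{m-1}y$ are then linearly independent over $\F_p[z]/(z^{am})$. Set
$$A_0=z^a\tau,\qquad G=\sum_{j=1}^{m-1}\F_p[z]\,A_0^jy.$$
Since $A_0^m=Zz^{am}$ vanishes at $y$, the finite group $G$ contains $A_0y$ and is stable under $A_0$ and $Z$. By the independence above, $z^{am-1}y\notin G$.

Let $L\in R$ be separable with kernel $G$. As $LA_0$ vanishes on $G$, Lemma~\ref{lem:ore} gives $A\in R$ with $AL=LA_0$. Then $A^mL=LA_0^m=Zz^{am}L$, so $A^m=Zz^{am}$. The element $x=L(y)$ satisfies $A(x)=0$ and $z^{am-1}x\ne0$. In particular, $A$ is nonmonomial.

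For $1\le r\le m$ we have $x\in V_r\subseteq\ker z^{am}$, so the least power of $z$ vanishing on $V_r$ is $z^{am}$. Moreover, $A^{km}=Z^kz^{amk}$ maps $V_{km+r}$ onto $V_r$. Hence the least power of $z$ vanishing on $V_n$ is $z^{am\lceil n/m\rceil}$. The formula follows from $Z^{p^i}-1=z^{p^i}$.
\end{proof}

\subsubsection{Proof of items (i) and (ii) of Theorem~\ref{thm:fixed}}
The polynomial of Proposition~\ref{prop:extremal} has $E_A=1$ and $t_i(A)=m\lfloor p^i/(am)\rfloor$. Thus $c_A=\mu_A=a$, and $\eps_i(A)$ is $m$ times the fractional part of $p^i/(am)$.

Take $j$ with $p^j>m$, and choose $a$ with $p^j<am\le p^j+m$. Since $am<p^{j+1}$, the largest power of $p$ dividing $am$ divides $p^j$. So $p^i\equiv p^j\pmod{am}$ for infinitely many $i$. For these $i$ we have $\eps_i(A)=p^j/a\ge m-m/a$, and $n=t_i(A)+1$ satisfies
$$s_A(n)\ge p^{i+1}=pc_A\big(n-1+\eps_i(A)\big)\ge pc_A\Big(n+m-1-\frac ma\Big).$$
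As $a\to\infty$ with $j$, item (i) follows.

If $m\ge2$ and $a\ge2$, these examples have $\eps_i(A)\ge1$ infinitely often, so Eq.~\eqref{eq:closed} fails by item (v) of Theorem~\ref{thm:main}. If $m=1$, Proposition~\ref{prop:e} gives $e(n)=\mu n$ for every $A$, so Eq.~\eqref{eq:closed} holds, as was already shown in~\cite[Theorem 4.1]{R25}. \qed

\subsection{The values of $c_A$}
We use the known structure of $D=R\otimes_{\F_p[Z]}\F_p(Z)$; see~\cite[Section 4.1]{Pap}. It is a central division algebra of dimension $m^2$ over $\F_p(Z)$. It remains a division algebra over $K_0=\F_p((Z))$ and over $K_\infty=\F_p((1/Z))$, and it splits at all other places. The next lemma is the standard argument of Honda--Tate theory for Drinfeld modules~\cite[Chapter 4]{Pap}.

\begin{lemma}\label{lem:HT}
Let $\chi\in\F_p[Z][T]$ be monic of degree $m\ge 2$ in $T$ and irreducible over both $K_0$ and $K_\infty$. Then $\chi=\chi_A$ for some $A\in R$.
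\end{lemma}
\begin{proof}
The field $\F_p(Z)[T]/(\chi)$ has degree $m$, and it has local degree $m$ above $0$ and $\infty$. A finite extension splits $D$ when all its local degrees are multiples of the corresponding local indices of $D$, and a splitting field of degree $m$ embeds in $D$; see~\cite[Sections 28 and 32]{Rei}. So $\chi$ has a root $x\in D$.

The left $R$-module $\mathcal I=\sum_{j=0}^{m-1}Rx^j$ satisfies $\mathcal Ix\subseteq\mathcal I$. Choose a nonzero $f\in\F_p[Z]$ with $f\mathcal I\subseteq R$. By Lemma~\ref{lem:ore}, $f\mathcal I=RC$ with $C\ne0$. Then $Cx\in RC$, so $A=CxC^{-1}$ lies in $R$, and $\chi(M_A)=0$. Every root of $\chi_A\in\F_p[Z][T]$ is thus a root of the irreducible polynomial $\chi$. Comparing degrees gives $\chi_A=\chi$.
\end{proof}

\subsubsection{Proof of item (iii) of Theorem~\ref{thm:fixed}}
The condition is necessary by Theorem~\ref{thm:main}. Conversely, let $c=a/r\ge1$ be in lowest terms, with $r\le m$. If $r=1$, then $A=z^a$ has $\chi_A=(T-z^a)^m$ and $c_A=a$. So assume $2\le r\le m$, which forces $a\ge r+1$.

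There is $h\ge1$ with
$$\gcd(h,m)=1\qquad\text{and}\qquad g:=\gcd(h+a,m)\le2.$$
Indeed, by the Chinese Remainder Theorem we may take $h$ odd, with $4\nmid h+a$, and with $h\not\equiv0,-a$ modulo each odd prime divisor of $m$. If $g=2$, then $h$ and $a$ are odd.

We construct $\chi$ as in Lemma~\ref{lem:HT}, with constant term a nonzero scalar multiple of $Z^hz^a$. In each case, the coefficient of $T^j$ will only involve powers $Z^k$ with
\begin{equation}\label{eq:triangle}\frac{h(m-j)}m\le k\le\frac{(h+a)(m-j)}m.\end{equation}
Then the roots of $\chi$ have valuation $h/m$ over $K_0$ and $-(h+a)/m$ over $K_\infty$. So $\chi$ is irreducible over $K_0$, and also over $K_\infty$ if $g=1$. If $g=2$, a root $x$ generates an extension of $K_\infty$ whose ramification index is divisible by $m/2$. For irreducibility it then suffices that the residue class $\bar y$ of the unit $y=x^{m/2}Z^{-(h+a)/2}$ be quadratic over $\F_p$.

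\medskip
\noindent{\em Case $r<m$.} Let $k=\lceil h(m-r)/m\rceil$. The number $h(m-r)/m$ is not an integer, and $a(m-r)\ge(r+1)(m-r)\ge m$. Hence both inequalities in~\eqref{eq:triangle} hold strictly for this $k$ and $j=r$. If $g=1$, take
$$\chi=T^m+Z^kT^r+Z^hz^a.$$
If $g=2$, choose $Y^2+\gamma_1Y+\gamma_0$ irreducible over $\F_p$ and take
$$\chi=T^m+Z^kT^r+\gamma_1Z^{(h+1)/2}z^{(a-1)/2}T^{m/2}+\gamma_0Z^hz^a.$$
Dividing $\chi(x)=0$ by $Z^{h+a}$ and reducing gives $\bar y^2+\gamma_1\bar y+\gamma_0=0$, as required.

In both cases $\chi=\chi_A$ for some $A$. This $A$ is nonmonomial, since for a monomial $\det M_A$ has no nonzero root. We have $\Sigma=\{1\}$, so $E_A=1$. Also $\nu_1(f_r)=0$; when $r=m/2$ and $g=2$, this uses $a\ge3$. In the definition of $\mu_A$, the index $j=r$ contributes $a/r$. The other indices contribute at most $(a+1)/m$, and $(a+1)r\le a(r+1)\le am$. Hence $c_A=a/r$.

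\medskip
\noindent{\em Case $r=m$.} Take $\chi=T^m-\gamma Z^hz^a$, where $\gamma\in\F_p$ is a nonsquare if $p$ is odd and $\gamma=1$ if $p=2$. If $g=2$ and $p$ is odd, then $\bar y^2=\gamma$, as required. If $g=p=2$, we argue directly. The element $Z^hz^a$ is a square times $Z^2+Z$, so it is not a square in $K_\infty$. Its valuation shows that it is not an $l$-th power for any odd prime $l\mid m$. By Capelli's criterion for binomials~\cite[Chapter VI, Theorem 9.1]{LangA}, $\chi$ is irreducible over $K_\infty$. In all cases $\chi=\chi_A$ with $E_A=1$ and $\mu_A=a/m$. \qed

\subsubsection{Proof of the claim in Remark~\ref{rmk:small}}
Let $p=2$ and $m\ge3$. If $T^m+T^{m-1}+1$ is irreducible, then Lemma~\ref{lem:HT} applies to $T^m+T^{m-1}+z$ and gives $c_A=\frac1{m-1}$.

Conversely, let $c_A=\frac1{m-1}$. Since $c_A<2/m$ and $\mu_A\ge\nu_\zeta(f_0)/m$ for $\zeta\in\Sigma$, we have $E_A=1$ and $f_0=Z^hz$ for some $h\ge 0$. The value of $\mu_A$ then forces $f_j(1)=0$ for $1\le j\le m-2$, and $f_{m-1}(1)\ne0$. Over each of $K_0$ and $K_\infty$, the element $A$ lies in a division algebra, so $\chi_A$ is a power of an irreducible polynomial. Both Newton polygons are therefore segments, and~\eqref{eq:triangle} holds with $a=1$. For $j\ge1$ this range has length less than $1$, so $f_j$ has at most one term. It follows that $\chi_A=T^m+Z^kT^{m-1}+Z^hz$ with $km\in\{h,h+1\}$, and so
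$$Z^{-km}\chi_A(Z^kT)=T^m+T^{m-1}+1+Z^{\pm1}.$$
By Hensel's lemma over $K_0$ or $K_\infty$, the polynomial $T^m+T^{m-1}+1$ is a power of an irreducible polynomial over $\F_2$. It is squarefree, as its derivative is a power of $T$. Hence it is irreducible. For $m=5$, it equals $(T^2+T+1)(T^3+T+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:average}}
The number $1/\rho_B(n)$ is the mean of $1/[\F_q(x):\F_q]$ over the distinct roots $x$ of $B^{(n)}$. By Lemma~\ref{lem:tate}, the roots lying in $\F_{q^k}$ form either the empty set or a coset of the kernel of $\Phi^k-I$ on $V_n$. The image of $\Phi^k-I$ on $V_n$ has at least $p^{n-v(\Phi^k-I)}$ elements. So the proportion of roots lying in $\F_{q^k}$ is at most $p^{v(\Phi^k-I)-n}$. Recall that $v(\Phi^k-I)=0$ if $E\nmid k$, and that $v(\Phi^{Ep^i}-I)\le p^i/\mu$.

Let $n$ be large, and set $j=\lceil\log_p\mu n\rceil$ and $\kappa=n-p^{j-1}/\mu>0$. By Theorem~\ref{thm:main}, the degree of every root divides $Ep^{j+1}$. A root whose degree is not a multiple of $Ep^{j-1}$ lies in $\F_{q^k}$, where $k=Ep^{j-2}$ or $k=Ep^{j+1}/l$ for a prime $l\mid E$. As $p^{j-2}/\mu<n/2$, such roots have proportion $O(p^{-n/2})$. The roots of degree $Ep^{j-1}$ have proportion at most $p^{-\kappa}$, and all the others have degree at least $Ep^j$. Since $Ep^j=O(n)$, we obtain
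\begin{equation}\label{eq:rho}(1-o(1))\,\frac{Ep^j}{1+(p-1)p^{-\kappa}}\le\rho_B(n)\le s_B(n).\end{equation}

If $\kappa\le\sqrt n$, the fraction is at least $Ep^{j-1}\ge c_A(n-\sqrt n)$. If $\kappa>\sqrt n$, it is $(1-o(1))Ep^j$, and $Ep^j\ge c_An$. Together with Ineq.~\eqref{eq:bounds}, this shows that all limit points of $\rho_B(n)/n$ lie in $[c_A,pc_A]$.

Finally, fix $\theta\in(1,p)$ and take $n=\lfloor p^j/(\theta\mu)\rfloor$ with $j\to\infty$. Then $\kappa\to\infty$, and $s_B(n)=Ep^j$ for large $j$. Ineq.~\eqref{eq:rho} gives $\rho_B(n)/n\to\theta c_A$. The set of limit points is closed, so it equals $[c_A,pc_A]$. \qed

\end{document}
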